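\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3truecm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title[Sharp large deviations in the frog model]{Sharp large deviations for the first passage time in the frog model with random initial configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the frog model on $\Z^d$, $d\ge2$, with an arbitrary i.i.d.\ initial configuration. For every law, we determine the speed of the right tail large deviations of the first passage time to a site at distance $n$. If sites can be vacant, the speed is $n^{d/(d+2)}$ and the rate is given by the Donsker--Varadhan constant. If not, we find the exact rate unless $d=2$ and the mean number of frogs is infinite. For the left tail, we prove that a convex rate function exists at speed $n$. It is positive below the time constant if the number of frogs per site has a finite moment of some positive order, and it vanishes identically otherwise.
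\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
Fix $d\ge2$. The numbers of frogs $\omega=(\omega(x))_{x\in\Z^d}$ are i.i.d.\ nonnegative integers with $P(\omega(0)\ge1)>0$. The $i$-th frog of $x$ carries a simple random walk $S_\cdot(x,i)$ started at $x$. The walks are independent of each other and of $\omega$. With $\inf\emptyset=\infty$, put
\begin{align*}
\tau(x,y)&:=\inf\{k\ge0:S_k(x,i)=y\text{ for some }1\le i\le\omega(x)\},\\
T(x,y)&:=\inf\Bigl\{\sum_{i=0}^{n-1}\tau(x_i,x_{i+1}):n\ge0,\ x_0=x,\ x_n=y\Bigr\}.
\end{align*}
Suppose that the frogs of the origin start walking at time zero and that every other frog starts when its site is first visited. Then $T(0,x)$ is the time of the first visit to $x$. Let $\I:=\{x:\omega(x)\ge1\}$ be the set of occupied sites, and let $\P:=P(\,\cdot\,|\,0\in\I)$. The function $T$ satisfies the triangle inequality, and its first order behavior is known.

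\begin{prop}[Alves, Machado, Popov and Ravishankar \cite{AMPR}]\label{prop:shape}
There is a norm $\mu$ on $\R^d$, with $\mu(x)\ge\|x\|_1$, such that $\P$-a.s.\ all $T(0,x)$ are finite and $T(0,x)-\mu(x)=o(\|x\|_1)$ as $\|x\|_1\to\infty$.
\end{prop}

\subsection{Main results}
Kubota \cite{Kub} proved that $\P(T(0,x)\ge(1+\epsilon)\mu(x))$ decays at least stretched exponentially. He proved the same for $\P(T(0,x)\le(1-\epsilon)\mu(x))$ when $E[\omega(0)]<\infty$, and left the optimal speeds open. To state our answer, put
\[
q:=P(\omega(0)=0),\qquad p:=1-q,\qquad m:=\min\{k\ge1:P(\omega(0)=k)>0\}.
\]
Let $v_d$ be the volume of the Euclidean unit ball, and $\lambda_d$ the principal Dirichlet eigenvalue of $-\Delta$ in it. For $q>0$, define
\[
\kappa:=\inf_{r>0}\Bigl\{v_dr^d\log\frac1q+\frac{\lambda_d}{2dr^2}\Bigr\}
=\frac{d+2}{2}\Bigl(v_d\log\frac1q\Bigr)^{\frac2{d+2}}\Bigl(\frac{\lambda_d}{d^2}\Bigr)^{\frac d{d+2}}.
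\]
Let $\gamma_d$ be the probability that the simple random walk never returns to its starting point. Write $\rho(A)$ for the spectral radius of its transition matrix restricted to $A$, and set
\[
\Lambda_d:=\inf\{-|A|\log\rho(A):A\subset\Z^d\text{ finite and connected},\ |A|\ge2\}.
\]

\begin{thm}\label{thm:right}
Fix $\epsilon>0$, and write
\[
t:=\epsilon\mu(x),\qquad \Phi(x):=-\log\P\bigl(T(0,x)\ge(1+\epsilon)\mu(x)\bigr).
\]
The following hold as $\|x\|_1\to\infty$.
\begin{enumerate}
\item If $q>0$, then $\Phi(x)\sim\kappa\,(mt)^{d/(d+2)}$.
\item If $q=0$ and $d\ge3$, then $\Phi(x)\sim\min\{\gamma_dE[\omega(0)],\,m\Lambda_d\}\,t$. Here $E[\omega(0)]=\infty$ is allowed.
\item If $q=0$, $d=2$ and $E[\omega(0)]<\infty$, then $\Phi(x)\sim\pi E[\omega(0)]\,t/\log t$.
\item If $q=0$ and $d=2$, then, with no moment assumption,
\[
\Phi(x)\asymp t\min\{1,G(t)\},\qquad G(t):=E\Bigl[t\wedge\log\Bigl(1+\frac{\omega(0)}{\log t}\Bigr)\Bigr].
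\]
\end{enumerate}
\end{thm}

Each rate is the cost of a simple strategy. In (1), the origin carries $m$ frogs, which stay for time $t$ in an otherwise vacant ball of radius of order $t^{1/(d+2)}$. In (3), the frogs near $x$ avoid $x$ for time $t$. In (2), this avoidance competes with confining the whole process to a bounded set.

We have $\gamma_d\le\Lambda_d\le2\log(2d)$ for $d\ge3$. The upper bound comes from a pair of neighbors. The lower bound holds because $(1-\rho(A))^{-1}$ is at most the maximal expected time spent in $A$, which is at most $|A|/\gamma_d$. Hence both regimes in (2) occur: the optimal delay moves from the target to the origin when $E[\omega(0)]/m$ exceeds $\Lambda_d/\gamma_d$.

Since $T(0,x)\ge\|x\|_1$, the natural domain for the left tail is the cone $\mathcal C:=\{(v,a)\in\R^d\times\R:\|v\|_1<a\}$.

\begin{thm}\label{thm:left}
There is a convex, positively homogeneous function $J:\mathcal C\to[0,\infty)$ such that
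\[
\lim_{n\to\infty}\frac1n\log\P(T(0,x_n)\le t_n)=-J(v,a)
\]
whenever $x_n\in\Z^d$ and $(x_n,t_n)/n\to(v,a)\in\mathcal C$. It vanishes for $a\ge\mu(v)$. Moreover:
\begin{enumerate}
\item If $E[\omega(0)^\delta]<\infty$ for some $\delta>0$, then for all $\epsilon\in(0,1)$,
\[
\limsup_{\|x\|_1\to\infty}\frac1{\|x\|_1}\log\P\bigl(T(0,x)\le(1-\epsilon)\mu(x)\bigr)<0.
\]
In particular, $J(v,a)>0$ for $a<\mu(v)$.
\item If $E[\omega(0)^\delta]=\infty$ for all $\delta>0$, then $J\equiv0$.
\end{enumerate}
\end{thm}

Two heavy-tailed questions are not settled here. We do not find the constant in Theorem~\ref{thm:right}(4) when the mean is infinite, nor the sublinear speed in Theorem~\ref{thm:left}(2).

\subsection{Earlier literature}
The shape theorem was proved in \cite{AMP} for one frog per site and in \cite{AMPR} for random configurations. Besides the bounds recalled above, \cite{Kub} contains a concentration inequality, which we neither use nor improve. Sublinearity of the variance is shown in \cite{CN}, and the time constant at low density is studied in \cite{FK}. In dimension one, the right tail was investigated by B\'erard and Ram\'irez \cite{BR} and determined by Can, Kubota and Nakajima \cite{CKN1}.

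The closest work is the recent paper \cite{CKN2} by the latter authors. It proves the case $\omega\equiv1$ of Theorem~\ref{thm:right}(2) and (3), with rates $\gamma_dt$ and $\pi t/\log t$. Several ideas used below appear there: the division into an initial, an intermediate and a final stage, the avoidance strategy, the confinement constant $\Lambda_d$, and the use of a covering argument for bad regions. For $\omega\equiv1$, confinement is never optimal and there is no counterpart of (1). Our treatment of the intermediate stage is different. It works for every law and has failure probability $\exp(-ct^{d/2})$, which is negligible in (1)--(3). For the left tail with $\omega\equiv1$, linear speed is announced in \cite{CKN2}, with the proof deferred to a forthcoming paper.

The constant $\kappa$ and the vacant ball strategy come from Donsker and Varadhan \cite{DV}. The use of many parallel routes for the right tail, and of skeletons and disjoint occurrence for the left tail, goes back to Kesten's work on first passage percolation \cite{Kes}.

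\subsection{Organization of the paper}
Section~\ref{sect:pre} collects estimates on random walks and passage times, and controls the early growth of the process.

Section~\ref{sect:right} proves Theorem~\ref{thm:right}. The main observation is that a cube of side $\ell$ passes the activation from any dense set to any other in time $O(\ell^2)$, except with probability $e^{-\ell^d}$. We cross a bad region by moving to a larger good cube, and then average over parallel routes.

Section~\ref{sect:left} proves Theorem~\ref{thm:left}. The FKG inequality is not available for the trajectories, and we replace it by a splicing inequality with a polynomial loss.

We write $|\cdot|$ for the Euclidean norm and for cardinality. The set $B_i(x,r)$ is the $\ell^i$-ball in $\Z^d$. The site $x^*$ is an $\ell^1$-closest occupied site to $x$, with ties broken in a translation invariant way. The \emph{data} of a site $y$ are $\omega(y)$ and the walks $S_\cdot(y,i)$. Positive constants $c,C,C_1,C_2$ depend only on $d$, $\epsilon$ and the law of $\omega(0)$. Constants $c',C'$ may also depend on auxiliary parameters, but never on $x$ or $t$. Unnumbered constants may change from line to line.

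\section{Preliminaries}\label{sect:pre}

\subsection{Random walk estimates}
Let $S$ be a simple random walk from $0$, with range $\mathcal R_n=\{S_0,\dots,S_n\}$. Put
\[
g_k(z):=P(S_k=z),\qquad h_n(z):=P(z\in\mathcal R_n),\qquad e_n:=P(S_k\ne0\text{ for }1\le k\le n).
\]
Real time indices are rounded down. We use the standard bounds \cite{Bar,LL}
\begin{gather}
g_k(z)\le Ck^{-d/2}e^{-c|z|^2/k},\qquad P\Bigl(\max_{j\le k}|S_j|\ge r\Bigr)\le Ce^{-cr^2/k},\label{eq:up}\\
g_k(z)+g_{k+1}(z)\ge ck^{-d/2}e^{-C|z|^2/k}\qquad(\|z\|_1\le k).\label{eq:low}
\end{gather}
By \cite{DE}, $e_n\downarrow\gamma_d>0$ if $d\ge3$, $e_n\sim\pi/\log n$ if $d=2$, and $\sum_zh_n(z)\sim ne_n$. For integers $a\ge0$ and $0\le s\le n$,
\begin{equation}\label{eq:last}
P(S_k=z\text{ for some }a<k\le a+s)\ge e_n\sum_{k=a+1}^{a+s}g_k(z).
\end{equation}
Indeed, the events that $S_k=z$ and $S$ avoids $z$ during the next $n$ steps are disjoint for these $k$.

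The theorem of Donsker and Varadhan \cite{DV} states that, for $0<q<1$,
\begin{equation}\label{eq:DV}
\log E[q^{|\mathcal R_n|}]\sim-\kappa n^{d/(d+2)}.
\end{equation}
We also need the classical estimate behind its lower bound: if $r\to\infty$ and $n/r^2\to\infty$, then
\begin{equation}\label{eq:ball}
\log P\Bigl(\max_{k\le n}|S_k|\le r\Bigr)\sim-\frac{\lambda_dn}{2dr^2}.
\end{equation}

\begin{lem}\label{lem:DV}
Let $0<q<1$, and let $\mathcal R_n^{(m)}$ be the union of the ranges of $m$ independent walks from $0$. Then
\[
\log E\bigl[q^{|\mathcal R_n^{(m)}|}\bigr]\le-(\kappa-o(1))(mn)^{d/(d+2)}.
\]
\end{lem}
\begin{proof}
By \eqref{eq:DV}, we may assume $m\ge2$. Let $M$ be the transition matrix of $S$ with the rows and columns in $\I$ set to zero, and let $u_n:=\sum_zM^n(0,z)$. Then $E[u_n^m]=E[q^{|\mathcal R_n^{(m)}|}]$ and $E[u_n]=E[q^{|\mathcal R_n|}]$.

Since $M$ is symmetric, Schwarz's inequality gives $u_n^2\le(2n+1)^dM^{2n}(0,0)$. Let $\nu$ be the spectral measure of $M$ at $0$, a probability measure on $[-1,1]$. With $k=\lfloor mn/2\rfloor$, Jensen's inequality gives
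\[
M^{2n}(0,0)^{m/2}\le\int|\lambda|^{mn}\,d\nu\le M^{2k}(0,0)\le u_{2k}.
\]
Thus $u_n^m\le(2n+1)^{dm/2}u_{2k}$, and \eqref{eq:DV} applies.
\end{proof}

\subsection{Estimates for the first passage time}
We quote two results of \cite[Theorem~1.2 and Proposition~2.4]{Kub}, both valid for every law. For some $\alpha>0$ and every $\eta>0$, $\P(T(0,z)\ge(1+\eta)\mu(z))\le\exp(-c'\|z\|_1^\alpha)$ for large $z$. Also, $\P(T(0,z)\ge s)\le C\exp(-cs^\alpha)$ for $s\ge C\|z\|_1$. Use the second bound when $\|z\|_1\le\eta N/C$ and the first otherwise. After decreasing $\alpha$, we get for all $\eta,B>0$ and large $N$,
\begin{equation}\label{eq:Kub}
\P(T(0,z)>\mu(z)+\eta N)\le e^{-N^\alpha},\qquad z\in B_1(0,BN).
\end{equation}

\begin{lem}\label{lem:unif}
For all $\eta,B>0$, with probability tending to one as $n\to\infty$,
\[
T(y,z)\ge\mu(z-y)-\eta n\qquad\text{for all }y,z\in B_1(0,Bn).
\]
\end{lem}
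\begin{proof}
Cover $B_1(0,Bn)$ by balls $B_1(v,\eta'n)$, where the number of centers $v$ is bounded in $n$. By Proposition~\ref{prop:shape} and translation invariance, with probability tending to one, $|T(v^*,z)-\mu(z-v)|\le\eta'n$ for all centers $v$ and all $z\in B_1(0,Bn)$. For $y\in B_1(v,\eta'n)$, we then have
\[
T(y,z)\ge T(v^*,z)-T(v^*,y)\ge\mu(z-y)-C\eta'n.
\]
Take $\eta'=\eta/C$.
\end{proof}

\subsection{Growth of the visited set}
The visited set $V_s:=\{z:T(0,z)\le s\}$ is connected and contains $0$. Define the $\P$-a.s.\ finite stopping times
\[
\theta_k:=\min\{s:|V_s|\ge k\},\qquad\sigma_K:=\min\{s:|V_s\cap\I|\ge K\}.
\]
Given the history of the process up to a stopping time, the active frogs continue as independent simple random walks. If $q=0$, then $\sigma_K=\theta_K$ and $V_{\sigma_K}\subset B_1(0,K)$, and $\sigma_K$ is determined by the data in $B_1(0,K)$.

\begin{lem}\label{lem:sigma}
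Fix $K\in\N$.
\begin{enumerate}
\item If $q>0$, then $\log\P(\sigma_K>s)\le-(\kappa-o(1))(ms)^{d/(d+2)}$ as $s\to\infty$.
\item If $q=0$, then $\P(\sigma_K\ge s)\le C'(s+1)^Ke^{-m\Lambda_ds}$ for all integers $s\ge0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The origin has at least $m$ frogs. Let $\mathcal R$ be the union of the ranges of the first $m$ of them up to time $s$. If $\sigma_K>s$, then $\mathcal R$ contains fewer than $K$ occupied sites. Given $\mathcal R$, this has probability at most $(ms+1)^Kq^{|\mathcal R|-1-K}$. Apply Lemma~\ref{lem:DV}.

(2) If $\sigma_K\ge s$, then $\{0,\dots,s-1\}$ splits into fewer than $K$ intervals, on each of which the visited set is a fixed connected set $A\ni0$ with $|A|<K$. There are at most $C'(s+1)^K$ choices of the intervals and sets. During an interval of $s'$ steps, at least $m|A|$ frogs remain in $A$. Given the past, this has probability at most
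\[
\bigl(|A|^{1/2}\rho(A)^{s'}\bigr)^{m|A|}\le C'e^{-m\Lambda_ds'}.
\]
(If $|A|=1$, then $s'=0$.) The numbers $s'$ add up to at least $s-K$.
\end{proof}

\begin{lem}\label{lem:growth}
Let $\eta>0$. The following hold for large $t$.
\begin{enumerate}
\item Suppose $q>0$. For all $M,M'>0$ there is $K$ such that, with $k=\lceil M't^{d/(d+2)}\rceil$,
\[
\P(\theta_k>\sigma_K+\eta t)\le\exp(-Mt^{d/(d+2)}).
\]
\item Suppose $q=0$. There is $\beta>0$ such that, for each fixed $K$ and with $k=\lceil\beta t^{d/2}\rceil$,
\[
\P(\theta_k>\sigma_K+\eta t)\le\exp(-cK^{1-2/d}\eta t).
\]
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:up}, after $\lceil Ck^{2/d}\rceil$ steps a walk lies in a given set of at most $k$ sites with probability at most $1/2$. So it stays in the set up to time $s$ with probability at most $2\exp(-csk^{-2/d})$. There are at most $C^k$ connected sets that contain $0$ and have fewer than $k$ sites. Hence, if at least $n$ frogs are active at a stopping time $\sigma$,
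\begin{equation}\label{eq:growth}
\P(\theta_k>\sigma+s\mid\text{history up to }\sigma)\le C^k2^n\exp(-cnsk^{-2/d}).
\end{equation}
Part (1) follows by taking $\sigma=\sigma_K$ and $n=K$ large.

For (2), put $k_j:=2^jK$ and $\Delta_j:=\theta_{k_{j+1}}-\theta_{k_j}$. At time $\theta_{k_j}$, at least $k_j$ frogs are active. By \eqref{eq:growth}, the conditional probability that $\Delta_j>Ck_j^{2/d}+s$ is at most $e^{-2\lambda s}$, where $\lambda:=cK^{1-2/d}$. Thus the conditional expectation of $e^{\lambda\Delta_j}$ is at most $2\exp(C\lambda k_j^{2/d})$. After $O(\log t)$ doublings we reach $k$, so
\[
\P(\theta_k>\sigma_K+\eta t)\le t^C\exp\{\lambda(Ck^{2/d}-\eta t)\}.
\]
Choose $\beta$ so small that $Ck^{2/d}\le\eta t/2$.
\end{proof}

\section{Right tail large deviations}\label{sect:right}

Throughout this section, $t=\epsilon\mu(x)$ is large and $B:=2+1/\epsilon$. Thus $ct\le\|x\|_1\le t/\epsilon$ and $\mu(x)+t<Bt$. The parameter $\eta\in(0,1)$ is small, and $u:=\lfloor\eta t\rfloor$.

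Let $\F_u$ be generated by $\omega$ and the first $u$ steps of all walks. Define $T_u$ like $T$, but using only sequences with $\tau(x_i,x_{i+1})\le u$ for all $i$. Then $T_u\ge T$, and $T_u$ is $\F_u$-measurable and satisfies the triangle inequality. Also, $T_u(y,z)=T(y,z)$ whenever $T(y,z)\le u$.

\subsection{Good cubes}
For a cube $D\subset\Z^d$ of side $\ell$ and an odd integer $L$, let $LD$ be the concentric cube of side $L\ell$.

\begin{lem}\label{lem:cross}
Let $\delta\in(0,1)$. If $L$ and $\ell$ are large enough, depending on $\delta$, then each cube $D$ of side $\ell$ has the following property with probability at least $1-e^{-\ell^d}$:
\begin{equation}\label{eq:cross}
\begin{minipage}{0.85\textwidth}
For all $A\subset3D\cap\I$ and $U\subset3D$ with $|A|,|U|\ge\delta\ell^d$, there are $y\in A$, $z\in LD$ and $z'\in U$ such that $\tau(y,z)+\tau(z,z')\le L\ell^2$.
\end{minipage}
\end{equation}
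\end{lem}
\begin{proof}
Put $H:=2\cdot3^d+2$, and fix deterministic sets $A,U\subset3D$ of size at least $\delta\ell^d$. There are at most $4^{3^d\ell^d}$ such pairs. It therefore suffices to find, with probability at least $1-2e^{-H\ell^d}$, sites $y\in A$ and $z\in LD\cap\I$ such that $S_\cdot(y,1)$ hits $z$ and $S_\cdot(z,1)$ hits $U$, each within $L\ell^2/2$ steps.

Let $a>0$ be small and $R\in\N$ large. Set $r:=R\ell$ and $n:=\lceil4aR^d/\delta\rceil$. We inspect the walks $S_\cdot(y,1)$, $y\in A$, one at a time. We build a set $W$, initially empty, and stop when $|W|\ge ar^d$. The current walk is sampled at the times $r^2+i\lfloor r^2/n\rfloor$, $1\le i\le n$. It is a \emph{success} if the samples are distinct, at least half of them are outside $W$, and all are within Euclidean distance $r/\sqrt a$ of $y$. In that case we add the samples to $W$.

Before we stop, each sample belongs to $W$ with conditional probability at most $Ca$, by \eqref{eq:up}. The probability that two samples coincide tends to zero as $\ell\to\infty$. By Markov's and Doob's inequalities, the conditional probability of a failure is thus at most $Ca$ for large $\ell$. Since $|A|/2$ successes make $|W|\ge n|A|/4\ge ar^d$, the probability that we never stop is at most $2^{|A|}(Ca)^{|A|/2}$. We fix $a=a(\delta)$ so that this is at most $e^{-H\ell^d}$.

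Suppose now that $|W|\ge ar^d$, and put $R':=2R/\sqrt a$. For large $R$, we have $|W\setminus A|\ge ar^d/2$, and every site of $W$ is within distance $R'\ell$ of every site of $U$. By \eqref{eq:low}, a walk from $z\in W$ spends an expected time at least $c\delta\ell^d(R'\ell)^{2-d}$ in $U$ during its first $2(R'\ell)^2$ steps. From any starting point, the same expectation is at most
\[
1+\sum_{1\le k\le2(R'\ell)^2}\min\{1,C\ell^dk^{-d/2}\}\le C\ell^2\log R'.
\]
By the strong Markov property, the walk from $z$ hits $U$ within these steps with probability at least $c\delta(R')^{2-d}/\log R'$.

The data outside $A$ have not been inspected. So the probability that no $z\in W\setminus A$ is occupied and has this property is at most
\[
\exp\bigl\{-cp\delta aR^d(R')^{2-d}\ell^d/\log R'\bigr\}.
\]
For large $R$ this is at most $e^{-H\ell^d}$. Any $L\ge4(R')^2$ now works.
\end{proof}

Given $\eta$ and $\delta\le p/4$, we fix a large odd $L$ as in Lemma~\ref{lem:cross}, and then a large integer $N\ge1/\eta$. Put $\ell_j:=2^jN$. A \emph{cube of level $j$} is a set $\ell_j(v+[0,1)^d)\cap\Z^d$ with $v\in\Z^d$. Let $j_*$ be the largest $j$ with $L\ell_j^2\le u$, and put $w:=\ell_{j_*}$. Then $c'\sqrt t\le w\le\sqrt t$. We only use the levels $0,\dots,j_*$. Cubes of level $0$ are \emph{blocks}, and cubes of level $j_*$ are \emph{top cubes}.

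A cube $D$ of level $j$ is \emph{good} if $|D\cap\I|\ge p|D|/2$ and the following holds:
\begin{itemize}
\item if $j\ge1$, then $D$ satisfies \eqref{eq:cross};
\item if $j=0$, then $\|z-z^*\|_1\le\eta N$ for all $z\in D$, and $T(y,z)\le\mu(z-y)+\eta N$ for all $y\in5D\cap\I$ and $z\in5D$.
\end{itemize}
Otherwise $D$ is \emph{bad}. The passage times in the second condition are at most $CN$. So, for large $L$, the goodness of $D$ is $\F_u$-measurable and determined by the data in $LD$. By Lemma~\ref{lem:cross}, \eqref{eq:Kub} and Hoeffding's inequality, there is $\alpha>0$ such that for large $N$,
\begin{equation}\label{eq:bad}
P(\text{a given cube of level $j$ is bad})\le\zeta^{2^{jd}},\qquad\zeta:=e^{-N^\alpha}.
\end{equation}
A site or a block is \emph{free} if all the cubes of levels $0,\dots,j_*$ containing it are good.

\subsection{Propagation from a free site}

\begin{prop}\label{prop:bulk}
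If $N$ is large enough, there is an event $\mathcal G\in\F_u$, with $P(\mathcal G^c)\le\exp(-c't^{d/2})$, on which the following holds. For every free occupied site $y\in B_1(0,Bt)$ and every top cube $D'$ meeting $B_1(0,Bt)$, all but at most $\delta|D'|$ sites $z\in D'$ satisfy
\[
T_u(y,z)\le\mu(z-y)+C_1\eta t.
\]
\end{prop}
\begin{proof}
\textbf{Step 1.} We construct $\mathcal G$. Let $D$ and $D'=D+\Delta$ be top cubes meeting $B_1(0,Bt)$, and put $n:=1\vee\lceil\|\Delta\|_\infty/N\rceil$. The \emph{route} from $v\in D$ is the sequence
\[
z_i:=v+\lfloor i\Delta/n\rfloor,\qquad0\le i\le n,
\]
with coordinatewise rounding. It ends in $D'$, is monotone in each coordinate, and satisfies $\|z_{i+1}-z_i\|_\infty\le N$. At most $n_j:=Ctw^{d-1}\ell_j^{-d}$ cubes of level $j$ meet one of these routes. Let $b_j$ be the number of bad cubes among them, and set
\[
\bar b_j:=\frac{\eta t}{L\ell_j^2}\Bigl(\frac w{\ell_j}\Bigr)^{d-1}\bigl(2^{-j}+2^{j-j_*}\bigr).
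\]
The term $2^{-j}$ gives $n_j/\bar b_j\le CL\ell_j^2/\eta$. The term $2^{j-j_*}$ gives
\[
2^{jd}\bar b_j\ge\eta tw^{d-2}/(LN^d)\ge c't^{d/2}.
\]
The cubes of level $j$ fall into $L^d$ classes, within each of which goodness is independent. By \eqref{eq:bad} and the Chernoff bound, for large $N$ and all $j$,
\[
P(b_j>\bar b_j)\le L^d\Bigl(\frac{eL^dn_j\zeta^{2^{jd}}}{\bar b_j}\Bigr)^{\bar b_j/L^d}
\le L^d\zeta^{2^{jd}\bar b_j/(2L^d)}\le\exp(-c't^{d/2}).
\]
Let $\mathcal G$ be the event that all top cubes meeting $B_1(0,2Bt)$ are good and that $b_j\le\bar b_j$ for all $j,D,D'$. A union bound over polynomially many events gives the required probability.

\textbf{Step 2.} We work on $\mathcal G$ and choose a route. Let $D$ be the top cube containing $y$. A given cube of level $j$ meets the route from $v$ for at most $C\ell_j^{d-1}w$ sites $v\in D$. Averaging over $v$, we find a route for which
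\begin{equation}\label{eq:route}
\sum_{\substack{Q\text{ bad}\\Q\text{ meets the route}}}L\,\ell(Q)^2
\le C\sum_{j=0}^{j_*}L\ell_j^2\Bigl(\frac{\ell_j}w\Bigr)^{d-1}\bar b_j\le C\eta t.
\end{equation}
Here $\ell(Q)$ is the side of $Q$.

\textbf{Step 3.} We follow this route. For a good cube $Q$, let $F(Q)$ be the least $s$ such that at least $p|Q|/4$ occupied sites $z\in Q$ satisfy $T_u(y,z)\le s$.

Let $Q$ be good with side $\ell$. Suppose that $\delta\ell^d$ or more occupied sites of $3Q$ are reached by time $s$, as measured by $T_u(y,\cdot)$. Then fewer than $\delta\ell^d$ sites of $3Q$ remain unreached at time $s+L\ell^2$. This follows from \eqref{eq:cross}, or from the definition of a good block. Since $\delta\le p/4$, we get
\begin{equation}\label{eq:move}
|F(Q)-F(Q')|\le L\ell^2
\end{equation}
whenever $Q'$ is good and is either the parent of $Q$ or a cube of the same level contained in $3Q$.

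Let $Q_i$ be the smallest cube containing $z_i$ that is good together with all its ancestors. It exists because the top cube containing $z_i$ is good. Put
\[
F_i:=\begin{cases}T_u(y,z_i^*)&\text{if $z_i$ is free},\\F(Q_i)&\text{otherwise}.\end{cases}
\]
In the first case $Q_i$ is a good block, so $|F_i-F(Q_i)|\le LN^2$.

Since $y$ is free and occupied, we can go up from its block to $D$ and then down to $Q_0$. By \eqref{eq:move}, $F_0\le CLw^2$. In the same way, $F(D')\le F_n+CLw^2$.

If $z_i$ and $z_{i+1}$ are both free, the definition of a good block gives
\[
F_{i+1}\le F_i+\mu(z_{i+1}-z_i)+C\eta N.
\]
Otherwise, let $j\ge1$ be the larger of the levels of $Q_i$ and $Q_{i+1}$. A point among $z_i,z_{i+1}$ attaining this level lies in a bad cube $Q$ of level $j-1$ whose ancestors are all good. If both points lie in $Q$, then $F_{i+1}=F_i$. If not, we go up from $Q_i$ to level $j$, move to the cube of level $j$ containing $z_{i+1}$, and go down to $Q_{i+1}$. All these cubes are good, so \eqref{eq:move} gives
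\[
F_{i+1}\le F_i+CL\,\ell(Q)^2.
\]
We charge this cost to $Q$. By monotonicity, the route enters and leaves $Q$ at most once, so $Q$ is charged at most twice.

Finally, $\sum_i\mu(z_{i+1}-z_i)\le\mu(\Delta)+Cn$, $n\le Ct/N$, $N\ge1/\eta$ and $Lw^2\le\eta t$. Together with \eqref{eq:route}, this gives $F(D')\le\mu(\Delta)+C\eta t$. All but $\delta|D'|$ sites of $D'$ are reached by time $F(D')+Lw^2$. Since $\mu(\Delta)\le\mu(z-y)+Cw$ for $z\in D'$, the proof is complete.
\end{proof}

\subsection{Leaving the origin and hitting the target}
Let $\mathcal S_K$ be the event that some free occupied site $y\in B_1(0,2\eta t)$ satisfies $T(0,y)\le\sigma_K+\eta t$.

\begin{prop}\label{prop:start}
Let $N$ be large enough, and let $M>0$. The following hold for large $t$.
\begin{enumerate}
\item If $q>0$, there is $K$ with $\P(\mathcal S_K^c)\le\exp(-Mt^{d/(d+2)})$.
\item If $q=0$ and $d\ge3$, there is $K$ with $\P(\mathcal S_K^c)\le e^{-Mt}$.
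\item If $q=0$ and $d=2$, then $\P(\mathcal S_1^c)\le e^{-c't}$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix a set $\Gamma$ of $n$ blocks, and suppose that at least $pn/2$ of them are not free. From the bad cubes containing a block of $\Gamma$, select greedily, in order of decreasing size, a family $\mathcal Q$ for which the sets $LQ$ are disjoint. The sets $3LQ$, $Q\in\mathcal Q$, cover all blocks of $\Gamma$ that are not free. Writing $j(Q)$ for the level of $Q$, we obtain
\[
\sum_{Q\in\mathcal Q}2^{j(Q)d}\ge2an,\qquad a:=\frac p{4(3L)^d}.
\]
For a fixed family of this kind, the events that its cubes are bad are independent. Summing \eqref{eq:bad} over all such families bounds the probability of our assumption by
\[
\zeta^{an}\prod_{Q\text{ containing a block of }\Gamma}\bigl(1+\zeta^{2^{j(Q)d}/2}\bigr)
\le\zeta^{an}\exp\Bigl(n\sum_{j\ge0}\zeta^{2^{jd}/2}\Bigr).
\]
There are at most $C^n$ connected sets of $n$ blocks containing the block of $0$. Hence, for large $N$ and with $\P$-probability at least $1-e^{-n}$, each of them has fewer than $pn/2$ blocks that are not free.

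Now list the visited sites in order of their visit times, breaking ties lexicographically. Each entry is determined by the data of the earlier entries. Consequently, apart from the origin, the first visited sites of successive blocks are occupied independently with probability $p$. Let $\Gamma$ consist of the first $n$ blocks visited; it is connected. With probability at least $1-Ce^{-cn}$, more than $pn/2$ of its blocks have an occupied first site, and one of these blocks is free.

Take $n=\lfloor k/N^d\rfloor$. Then all blocks of $\Gamma$ are visited by time $\theta_k$. So, outside an event of probability $C'e^{-c'k}$, there is a free occupied site $y$ with $T(0,y)\le\theta_k$ and $\|y\|_1\le dk$.

For (1), use Lemma~\ref{lem:growth}(1), choosing first $M'$ and then $K$ large. Here $dk=o(t)$. For (2) and (3), use Lemma~\ref{lem:growth}(2), with $K$ large and $K=1$ respectively. In these cases, $\theta_k\le\sigma_K+\eta t$ implies $\|y\|_1\le K+\eta t\le2\eta t$.
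\end{proof}

\begin{prop}\label{prop:end}
Let $0<\bar m<E[\omega(0)]$, and let $\delta$ be small enough, depending on $\eta$ and $\bar m$. Fix $K$. For large $t$, all $y\in B_1(0,2\eta t)$, all integers $0\le s\le t$, and all events $\mathcal E$ determined by the data in $B_1(0,K)$,
\begin{multline*}
P\bigl(\mathcal E,\ y\text{ is free and occupied},\ T(y,x)>\mu(x)+s+C_2\eta t\bigr)\\
\le P(\mathcal E)\exp\{-\bar me_t(s-\eta t)\}+\exp(-c't^{d/2}).
\end{multline*}
\end{prop}
\begin{proof}
Choose $n_0\in\N$ and $R\ge2$ such that $(1-3/R^2)E[\omega(0)\wedge n_0]\ge\bar m$. The ball $W:=B_2(x,R\sqrt t)$ is disjoint from $B_1(0,K)$ for large $t$. Define
\[
\varphi(z):=e_t\sum_{k=u+1}^{u+s}g_k(z),\qquad X_z:=\sum_{i\le\omega(z)\wedge n_0}\varphi(S_u(z,i)-x).
\]
The variables $X_z$ are independent and $\F_u$-measurable. By \eqref{eq:up},
\begin{equation}\label{eq:X}
0\le X_z\le Cn_0\eta^{-d/2}e_tt^{1-d/2}.
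\end{equation}
By the Chapman--Kolmogorov equation and Chebyshev's inequality,
\[
\sum_{z\in W}E[X_z]=E[\omega(0)\wedge n_0]\,e_t\sum_{k=2u+1}^{2u+s}P(|S_k|\le R\sqrt t)\ge\bar me_ts.
\]
Hoeffding's inequality shows that the event
\[
\mathcal H:=\Bigl\{\sum_{z\in W}X_z\ge\bar me_t(s-\eta t/2)\Bigr\}
\]
fails with probability at most $\exp(-c't^{d/2})$.

Let $A:=\{z\in W:T_u(y,z)\le\mu(x)+(C_2-2)\eta t\}$, an $\F_u$-measurable set. Suppose that $\mathcal G\cap\mathcal H$ occurs and that $y$ is free and occupied. If $C_2$ is large enough, Proposition~\ref{prop:bulk} gives $|W\setminus A|\le C\delta R^dt^{d/2}$. By \eqref{eq:X}, a sufficiently small $\delta$ then ensures
\[
\sum_{z\in A}X_z\ge\bar me_t(s-\eta t).
\]

If a frog from $A$ visits $x$ within its first $2u+s$ steps, then $T(y,x)\le\mu(x)+s+C_2\eta t$. Condition on $\F_u$ and on all the data outside $W$; this determines $\mathcal E$. The frogs from $A$ continue independently after step $u$. By \eqref{eq:last}, the frog $(z,i)$ visits $x$ in time with probability at least $\varphi(S_u(z,i)-x)$. Thus all of them fail with conditional probability at most $\exp(-\sum_{z\in A}X_z)$.
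\end{proof}

\subsection{Proof of Theorem~\ref{thm:right}}
The parameters are chosen in the order $\eta$, $\bar m$, $\delta$, $L$, $N$, $K$. Recall that $C_1$ and $C_2$ depend on none of them.

\medskip\noindent\textbf{Step 1: upper bounds on the probability in (1)--(3).}
Put $t_1:=\lfloor(1-(C_2+2)\eta)t\rfloor$. Suppose that $\mathcal S_K$ occurs, $\sigma_K\le r\le t_1$ and $T(0,x)\ge\mu(x)+t$. Then some free occupied $y\in B_1(0,2\eta t)$ satisfies
\begin{equation}\label{eq:split}
T(y,x)>\mu(x)+(t_1-r)+C_2\eta t.
\end{equation}

Let $q>0$. Take $r=t_1-\lceil2\eta t\rceil$ and $\bar m=p/2$, and apply Proposition~\ref{prop:end} with $\mathcal E$ the whole space. We obtain
\[
e^{-\Phi(x)}\le\P(\mathcal S_K^c)+\P(\sigma_K>r)+Ct^d\bigl(e^{-\bar me_t\eta t}+e^{-c't^{d/2}}\bigr).
\]
The last term is at most $\exp(-c't/\log t)$. By Proposition~\ref{prop:start}(1) with $M$ large, and by Lemma~\ref{lem:sigma}(1),
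\[
\Phi(x)\ge(\kappa-o(1))\bigl(m(1-C\eta)t\bigr)^{d/(d+2)}.
\]
Let $\eta\downarrow0$.

Let $q=0$. Use \eqref{eq:split} and Proposition~\ref{prop:end} with $\mathcal E=\{\sigma_K=r\}$ to get
\[
e^{-\Phi(x)}\le\P(\mathcal S_K^c)+\P(\sigma_K>t_1)
+Ct^d\sum_{r=0}^{t_1}\Bigl(\P(\sigma_K=r)e^{-\bar me_t(t_1-r-\eta t)}+e^{-c't^{d/2}}\Bigr).
\]
If $d\ge3$, Proposition~\ref{prop:start}(2) with $M$ large and Lemma~\ref{lem:sigma}(2) give
\[
\Phi(x)\ge\min\{\gamma_d\bar m,m\Lambda_d\}(1-C\eta)t-o(t).
\]
If $d=2$, take $K=1$, so that $\sigma_K=0$. Proposition~\ref{prop:start}(3) gives, for every law with $q=0$,
\begin{equation}\label{eq:d2}
\Phi(x)\ge(\pi\bar m-o(1))(1-C\eta)\,t/\log t.
\end{equation}
In both cases, let $\eta\downarrow0$ and $\bar m\uparrow E[\omega(0)]$.

\medskip\noindent\textbf{Step 2: trapping at the origin.}
Let $C_3$ be a large constant depending only on $\mu$, and put $t_2:=\lceil(1+C_3\eta)t\rceil$. Let $A\ni0$ be a set of diameter $o(t)$. Prescribe $\omega$ on $A$, with $\omega(0)\ge1$ and a bounded total number of frogs. Let $\mathcal T$ be the event that $\omega$ takes these values and that all frogs from $A$ stay in $A$ for $t_2$ steps.

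Given $\mathcal T$, the following two events have probability tending to one.
\begin{itemize}
\item The frogs from $A$ stay in $B_1(0,\eta t)$ for $Bt$ steps. This follows from the Markov property and \eqref{eq:up}.
\item For every $y\in B_1(0,\eta t)\setminus A$, the passage time from $y$ to $x$ using only frogs from outside $A$ is at least $\mu(x)-C_3\eta t$. This event is independent of $\mathcal T$, and Lemma~\ref{lem:unif} applies.
\end{itemize}
Suppose that all three events occur and $T(0,x)\le Bt$. Consider the last site of $A$ on an optimal sequence from $0$ to $x$. The next step takes more than $t_2$ time units and ends in $B_1(0,\eta t)\setminus A$. Thus $T(0,x)\ge\mu(x)+t$, which also holds if $T(0,x)>Bt$. We conclude that $\Phi(x)\le-\log P(\mathcal T)+o(1)$.

If $q>0$, take $A=B_2(0,r(mt)^{1/(d+2)})$, with $\omega(0)=m$ and all other sites of $A$ vacant. By \eqref{eq:ball},
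\[
\Phi(x)\le\Bigl(v_dr^d\log\frac1q+(1+C_3\eta)\frac{\lambda_d}{2dr^2}+o(1)\Bigr)(mt)^{d/(d+2)}.
\]
Letting $\eta\downarrow0$ and optimizing over $r$ completes the proof of (1).

If $q=0$, take a fixed connected $A$ with $|A|\ge2$ and $\omega\equiv m$ on $A$. The Perron--Frobenius theorem gives $P(\mathcal T)\ge c'\rho(A)^{m|A|t_2}$. Hence, in every dimension $d\ge2$,
\begin{equation}\label{eq:trap}
\Phi(x)\le(m\Lambda_d+o(1))t.
\end{equation}

\medskip\noindent\textbf{Step 3: avoiding the target.}
Let $q=0$. A walk from $z\ne0$ reaches a neighbor of $0$ before it reaches $0$. Therefore $1-h_n(z)\ge e_{n+1}$. If $d=2$ and $t\le n\le Bt$, then \eqref{eq:up} and \eqref{eq:low} also give
\begin{equation}\label{eq:h}
h_n(z)\le\frac{\sum_{k\le2n}g_k(z)}{\sum_{k\le n}g_k(0)}
\le\frac C{\log t}\Bigl(1+\log_+\frac{\sqrt t}{|z|}\Bigr)e^{-c|z|^2/t}.
\end{equation}
It follows that
\begin{equation}\label{eq:sumh}
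-\sum_{z\ne0}\log(1-h_{t_2}(z))\sim\sum_zh_{t_2}(z)\sim t_2e_{t_2}.
\end{equation}
Indeed, for $d\ge3$ the summands are bounded and $\sup_nh_n(z)\to0$ as $|z|\to\infty$. For $d=2$, the sites with $|z|\le\sqrt t/\log t$ contribute $O(t\log\log t/(\log t)^2)$, while $h_{t_2}(z)\to0$ uniformly on the other sites.

Assume $E[\omega(0)]<\infty$, and put $W:=B_1(x,\eta t)$. By Jensen's inequality and \eqref{eq:sumh}, the event that $\tau(y,x)>t_2$ for all $y\in W\setminus\{x\}$ has probability at least
\[
\exp\{-(1+o(1))E[\omega(0)]t_2e_{t_2}\}.
\]
Consider also the event that $\tau(y,x)>Bt$ for all $y\notin W$ and $\min_{z\in W}T(0,z)\ge\mu(x)-C_3\eta t$. It depends only on the data outside $W$, so it is independent of the first event. Its probability tends to one, by \eqref{eq:up} and Proposition~\ref{prop:shape}.

On the intersection of the two events, the last step of an optimal sequence shows that $T(0,x)\ge\mu(x)+t$. Letting $\eta\downarrow0$, we get $\Phi(x)\le(1+o(1))E[\omega(0)]te_t$. Together with Step~1 and \eqref{eq:trap}, this proves (2) and (3).

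\medskip\noindent\textbf{Step 4: proof of (4).}
Let $d=2$ and $q=0$. For fixed $a,a'>0$, comparison with an integral gives, uniformly in $b\ge0$ and large $t$,
\begin{equation}\label{eq:int}
\sum_{|z|\le at}\min\{1,be^{-a'|z|^2/t}\}\asymp t\min\{t,\log(1+b)\}.
\end{equation}

If no frog from another site visits $x$ within $Bt$ steps, then $T(0,x)>Bt$. Thus
\[
\Phi(x)\le-\sum_{0<|z|\le Bt}\log E\bigl[(1-h_{Bt}(z))^{\omega(0)}\bigr].
\]
The sites with $|z|\le\sqrt t/\log t$ contribute $o(t/\log t)$, since each expectation is at least $c(\log t)^{-m}$. At the other sites $h_{Bt}(z)\le1/2$, so the term is at most $CE[1\wedge\omega(0)h_{Bt}(z)]$. Apply \eqref{eq:h} and \eqref{eq:int} with $b=\omega(0)/\log t$. The $\log_+$ term in \eqref{eq:h} adds at most $Ct(1\wedge b)$. Since $G(t)\ge c/\log t$, we obtain $\Phi(x)\le CtG(t)$. With \eqref{eq:trap}, this is the required upper bound on $\Phi$.

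For the converse, take $\delta=1/4$. By Propositions~\ref{prop:bulk} and \ref{prop:start}(3), with probability at least $1-e^{-c't}$,
\begin{equation}\label{eq:half}
\begin{minipage}{0.85\textwidth}
in every top cube meeting $B_1(0,Bt)$, at least half of the sites $z$ satisfy $T(0,z)\le\mu(z)+C\eta t$.
\end{minipage}
\end{equation}
On this event, some $y\in B_1(x,2\sqrt t)$ has $T(0,y)\le\mu(x)+C\eta t$.

Next fix $y\in B_1(x,2\sqrt t)$. Apply \eqref{eq:half} to the model that uses only the first frog of each site, started at $y$ and with its own time constant and cubes. Let $A_y$ be the set of sites in $B_2(x,\eta t)$ that this model reaches within time $C\eta t$. With probability at least $1-e^{-c't}$, the set $A_y$ contains half of each of that model's top cubes inside $B_2(x,\eta t)$. These cubes have side at most $\sqrt t$. Moreover, $A_y$ is independent of $\omega$ and of the walks $S_\cdot(z,i)$ with $i\ge2$.

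Fix $\eta\le1/8$ so small that the two errors $C\eta t$ add up to less than $t/2$. By \eqref{eq:last} and \eqref{eq:low},
\[
h_{t/2}(z)\ge ce^{-C|z|^2/t}/\log t\qquad\text{for }|z|\le\eta t.
\]
Given $A_y$, the probability that no frog $(z,i)$ with $z\in A_y$ and $2\le i\le\omega(z)$ visits $x$ within $t/2$ steps is at most
\[
\exp\Bigl\{-\frac12\sum_{z\in A_y}E\bigl[1\wedge(\omega(0)-1)h_{t/2}(z-x)\bigr]\Bigr\}.
\]
For $z,z'$ in the same cube, $|z'-x|^2\le2|z-x|^2+4t$. So, when $A_y$ contains half of each cube, \eqref{eq:int} bounds this probability by $\exp(-c'tG_1(t))$. Here $G_1$ is defined like $G$, with $\omega(0)-1$ in place of $\omega(0)$.

A union bound over $y$ now yields $\Phi(x)\ge c't\min\{1,G_1(t)\}-C\log t$. Since $G(t)\le G_1(t)+1/\log t$, averaging this bound with \eqref{eq:d2} gives $\Phi(x)\ge c't\min\{1,G(t)\}$. \qed

\section{Left tail large deviations}\label{sect:left}

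For $x\ne0$ we have $P(T(0,x)\le t)=p\,\P(T(0,x)\le t)$, so we may work under $P$. The next lemma rests on the standard fact that resampling outside an explored set preserves a product measure.

\begin{lem}\label{lem:splice}
For all $x,y\in\Z^d$ and integers $s,t\ge0$,
\[
P(T(0,x)\le s)\,P(T(0,y)\le t)\le(s+1)\,P(T(0,x+y)\le s+t).
\]
\end{lem}
\begin{proof}
Take two independent copies of the data, with passage times $T^1$ and $T^2$. For an integer $r\ge0$, put $W_r:=\{v:T^1(0,v)<r\}$. A step between distinct sites takes at least one time unit. By induction on $r$, the event $\{W_r=W\}$ is therefore determined by the first copy of the data in $W$. Hence the configuration that equals the first copy on $W_r$ and the second copy elsewhere has law $P$. Denote its passage time by $T^{(r)}$.

Suppose that $T^1(0,x)\le s$ and $T^2(x,x+y)\le t$. Choose an optimal sequence for $T^2(x,x+y)$. Let $v$ be a site of this sequence minimizing $T^1(0,v)$, and let $r\le s$ be the minimum. The sequence avoids $W_r$, so $T^{(r)}(v,x+y)\le t$. On an optimal sequence of distinct sites for $T^1(0,v)$, all sites before $v$ belong to $W_r$, so $T^{(r)}(0,v)\le r$. Thus $T^{(r)}(0,x+y)\le s+t$ for some $r\in\{0,\dots,s\}$. A union bound finishes the proof.
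\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:left}]
\textbf{Step 1: existence of $J$.} For $x\in\Z^d$ and integers $t\ge\|x\|_1$, put
\[
b(x,t):=-\log P(T(0,x)\le t)+\log(2t+2).
\]
Forcing one frog along a shortest path shows that $0\le b(x,t)\le C(t+1)$. If $s\le t$, then $(s+1)(2s+2t+2)\le(2s+2)(2t+2)$. So Lemma~\ref{lem:splice} gives
\[
b(x+y,s+t)\le b(x,s)+b(y,t),
\]
and by symmetry this holds for $s>t$ as well.

Let $(x_n,t_n)/n$ and $(x'_k,t'_k)/k$ both converge to $(v,a)\in\mathcal C$; we may round the times down. Fix $\eta\in(0,1)$ and a large $k$. Write $(x_n,t_n)$ as $\lfloor(1-\eta)n/k\rfloor$ copies of $(x'_k,t'_k)$ plus a remainder. For large $n$, the remainder divided by $n$ is close to $\eta(v,a)$ and hence lies in $\mathcal C$. Therefore
\[
\limsup_{n\to\infty}\frac{b(x_n,t_n)}n\le\frac{b(x'_k,t'_k)}k+C\eta a.
\]
Take the lower limit in $k$ and let $\eta\downarrow0$. This shows that $J(v,a):=\lim b(x_n,t_n)/n$ exists and does not depend on the sequence.

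The function $J$ is subadditive and positively homogeneous. It is thus convex, and continuous on the open cone $\mathcal C$. It vanishes for $a>\mu(v)$ by Proposition~\ref{prop:shape}, and for $a=\mu(v)$ by continuity.

\textbf{Step 2: proof of (2).} For every $\delta>0$ there are arbitrarily large $k$ with $P(\omega(0)\ge k)\ge k^{-\delta}$. For such a $k$, put $n:=\lfloor\log k/(a\log(2d))\rfloor$. Then $(2d)^{\|x_n\|_1}\le k$ if $k$ is large. With probability at least $1-e^{-1}$, one of $k$ frogs at the origin follows a prescribed shortest path to $x_n$. So $P(T(0,x_n)\le t_n)\ge(1-e^{-1})k^{-\delta}$. Since the limit exists, $J(v,a)\le\delta a\log(2d)$. Let $\delta\downarrow0$.

\textbf{Step 3: proof of (1).} We may assume $\delta\le1$. For $v\in\Z^d$, let $D_v:=N(v+[0,1)^d)\cap\Z^d$. Let $\mathcal A(v,v')$ be the event that there is a sequence from some $y\in D_v$ to some $z\in D_{v'}$ with the following properties:
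\begin{itemize}
\item $\|z-y\|_1\ge N$, and all sites before $z$ lie in $B_1(y,N)$;
\item the sum of its $\tau$'s is at most $(1-\epsilon/2)\mu(z-y)$.
\end{itemize}
We claim that, for any $\beta\in(0,1)$ and all large $N$,
\begin{equation}\label{eq:fast}
P(\mathcal A(v,v'))\le\beta^{1+\|v-v'\|_1}\qquad\text{for all }v,v'.
\end{equation}
Put $r:=\|v-v'\|_1$. For $r\le4d$, the claim follows from Lemma~\ref{lem:unif}. For $r>4d$, the last step of the sequence starts within distance $N$ of $D_v$. It has $\ell^1$-length at least $N(r-d-1)\ge Nr/2$ and takes time at most $CNr$. By \eqref{eq:up}, its probability is at most
\[
CN^dE\bigl[1\wedge C\omega(0)e^{-cNr}\bigr]\le CN^dE[\omega(0)^\delta]e^{-c\delta Nr}.
\]
This proves \eqref{eq:fast}.

Write $n:=\mu(x)$, and suppose that $T(0,x)\le(1-\epsilon)n$. Take an optimal sequence of distinct sites. Put $y_0:=0$, and let $y_{k+1}$ be the first site after $y_k$ in the sequence with $\|y_{k+1}-y_k\|_1\ge N$. The last site $y_M$ so obtained satisfies $\|x-y_M\|_1<N$.

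Define $v_k$ by $y_k\in D_{v_k}$, and put $r_k:=1+\|v_{k+1}-v_k\|_1$. The piece from $y_k$ to $y_{k+1}$ takes time at least $\|y_{k+1}-y_k\|_1\ge N$. Therefore
\[
\sum_{k<M}r_k\le(d+2)n/N.
\]
Call this piece \emph{fast} if its duration is at most $(1-\epsilon/2)\mu(y_{k+1}-y_k)$. By the last display, there are at most $C^{n/N}$ choices for $M$, the sequence $(v_k)$ and the set of fast indices.

The total $\mu$-length of the pieces that are not fast is at most
\[
(1-\epsilon)n/(1-\epsilon/2)\le(1-\epsilon/2)n.
\]
The total $\mu$-length of all pieces is at least $n-CN$. Hence $\sum_{k\text{ fast}}r_k\ge cn/N$ for large $n$.

The events $\mathcal A(v_k,v_{k+1})$, with $k$ fast, occur disjointly. Indeed, each is witnessed by the data at the sites of its piece other than the endpoint. These events depend on finitely many of the independent vectors $(\tau(y,z)\wedge H)_{z\in\Z^d}$, for a large constant $H$ depending on $x$ and $N$, and each vector takes finitely many values. Reimer's inequality \cite{Rei} states that on a finite product probability space, the probability of disjoint occurrence is at most the product of the probabilities. With \eqref{eq:fast}, it gives
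\[
P(T(0,x)\le(1-\epsilon)n)\le C^{n/N}\beta^{cn/N}.
\]
Here $c$ and $C$ do not depend on $\beta$ or $N$. Choosing $\beta$ small and then $N$ large completes the proof.
\end{proof}

\end{document}
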